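# Marshall's lemma for convex and k-monotone densities: sharp bounds and maximum likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dümbgen, Rufibach and Wellner (2007) proved a Marshall inequality with constant 2 for the least squares estimator of a convex density, and a one-sided inequality for the maximum likelihood estimator. We show that the optimal constant is $5/3$ and that the missing side is false: an empirical error $\epsilon$ can produce a maximum likelihood error of $(1+o(1))\sqrt{2\epsilon}/\log(1/\epsilon)$, and no more. A weighted inequality holds instead, and it yields $\sqrt n$-consistency with Gaussian tails, uniformly over all convex densities. For least squares we also prove Marshall's lemma for $k$-monotone densities of every order.

## 1. Introduction

Consider a sample $X_1,\dots,X_n$ from a distribution function $F$ with density $f$ on $(0,\infty)$, and write $\mathbb F$ for its empirical distribution function. If $f$ is non-increasing, Marshall's [10] lemma says that the integrated Grenander estimator $\hat F$ satisfies
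$$\|\hat F-F\|_\infty\le\|\mathbb F-F\|_\infty .$$

For convex $f$, Dümbgen et al. [6] obtained this inequality with an extra factor 2 for the least squares estimator. For the maximum likelihood estimator they bounded $\hat F-F$ from below only. Later least squares variants include an integrated version (Balabdaoui and Rufibach [1]) and a regression version (Chen and Wellner [4]). Kim et al. [9] proved a variant for the log-concave maximum likelihood estimator, with a factor that is not universal.

Balabdaoui and Wellner [2] used [6] to prove an analogue of the Kiefer–Wolfowitz [8] theorem for least squares. They asked for such a theorem, and for a complete Marshall lemma, in the maximum likelihood case. They also conjectured a Kiefer–Wolfowitz rate for $k$-monotone densities.

Section 2 determines the optimal constants in [6] and answers the two questions on maximum likelihood. Section 3 treats $k$-monotone least squares. Throughout, the observations are distinct and positive. Unless a statement involves probabilities, they need not be related to $F$ in any way.

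## 2. Convex densities

Let $\mathcal K$ be the cone of convex integrable functions on $(0,\infty)$, and let $f\in\mathcal K$ be a probability density. The two estimators are
$$\hat f_{ml}=\operatorname*{argmax}_{h\in\mathcal K}\Big(\int\log h\,d\mathbb F-\int h\,dx\Big),\qquad
\hat f_{ls}=\operatorname*{argmin}_{h\in\mathcal K}\Big(\int h^2dx-2\int h\,d\mathbb F\Big).$$
Their integrals from $0$ are $\hat F_{ml}$ and $\hat F_{ls}$. We use the characterization of Groeneboom et al. [7].

**Proposition 1.** *Each estimator has the form*
$$h(x)=\sum_{j=1}^m c_j(t_j-x)_+,\qquad c_j>0,\quad 0=t_0<t_1<\dots<t_m, \tag{1}$$
*with $t_m>\max_iX_i$. For such a function $h$, put $\mu(dx)=\mathbb F(dx)-h(x)dx$ in the least squares case and $\mu(dx)=\mathbb F(dx)/h(x)-dx$ in the maximum likelihood case. Then $h$ is the estimator if and only if*
$$R(t):=\int(t-x)_+\,\mu(dx)\le0\quad\text{for all }t\ge0,\quad\text{with equality at }t_1,\dots,t_m .$$

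We call the intervals $[t_{j-1},t_j]$ knot intervals. Put $v=1$ for least squares and $v=h$ for maximum likelihood. For either estimator write
$$E=\mathbb F-F,\qquad G=\hat F-F,\qquad D=\mathbb F-\hat F=E-G .$$
The unweighted assertions of the next proposition appear in [6].

**Proposition 2.** *$D$ vanishes at every $t_j$ and on $[t_m,\infty)$. For any knot interval $[a,b]$ and $r\in[a,b]$,*
$$\int_a^rD\,dx\le0\qquad\text{and}\qquad\int_r^b\frac{D}{v^2}\,dx\ge0 .$$

Our first result gives the optimal constants.

**Theorem 1.** *Let $A=\sup(\mathbb F-F)$ and $B=\sup(F-\mathbb F)$. Then*
$$\sup(\hat F_{ls}-F)\le\tfrac43A+\tfrac13B, \tag{2}$$
$$\sup(F-\hat F)\le\tfrac43B+\tfrac13A\qquad\text{for }\hat F=\hat F_{ls}\text{ and }\hat F=\hat F_{ml}. \tag{3}$$
*In particular,*
$$\|\hat F_{ls}-F\|_\infty\le\tfrac53\|\mathbb F-F\|_\infty .$$
*No constant in any of these inequalities can be reduced.*

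In [6] the coefficients are $3/2$ and $1/2$, and they are claimed to be sharp in the underlying lemma. However, in the example offered there $F'$ has an interior jump, so it is not convex.

Inequality (2) has no maximum likelihood counterpart, whatever the constants.

**Theorem 2.** *Let $\omega(\epsilon)$ be the supremum of $\|\hat F_{ml}-F\|_\infty$ over all convex densities and all samples, of any size, with $\|\mathbb F-F\|_\infty\le\epsilon$. Then*
$$\omega(\epsilon)=(1+o(1))\frac{\sqrt{2\epsilon}}{\log(1/\epsilon)}\qquad\text{as }\epsilon\downarrow0 .$$

Thus the size of $\|\mathbb F-F\|_\infty$ alone gives no better rate than $n^{-1/4}/\log n$. To obtain $n^{-1/2}$ we introduce a weight. Let $\tau=\sup\{x:f(x)>0\}$, and for $0<x<\tau$ define
$$\phi(x)=x\Big/\int_0^x\frac{dy}{f(y)},\qquad\psi(x)=\frac{\phi(x)}{f(x)} .$$
Since $f$ is non-increasing, so is its harmonic mean $\phi$. Put
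$$W=\sup_{0<s\le t<\tau}\int_{(s,t]}\psi\,d(F-\mathbb F).$$

**Theorem 3.** *For every convex density, $\int\psi^2dF\le4$ and*
$$\sup(\hat F_{ml}-F)\le\sup(\mathbb F-F)+3W. \tag{4}$$
*If the observations are independent with density $f$, then for all $n\ge1$ and $x>0$,*
$$\mathbb P\big(\|\hat F_{ml}-F\|_\infty>x\big)\le8\exp(-nx^2/85). \tag{5}$$

**Corollary 1.** *Let the observations be independent with a bounded convex density $f$. Suppose that $f(x)-cx^2$ is convex on $(0,\tau_1]$ for some $c>0$. Then for every $\tau_0<\tau_1$, almost surely,*
$$\sup_{[0,\tau_0]}|\hat F_{ml}-\mathbb F|=O\big((n^{-1}\log n)^{3/5}\big).$$

The proofs use three lemmas. Comparison with a parabola to the right of a maximum is the idea of [6]. The better constants come from using the same parabola on the left as well.

**Lemma 1.** *Let $G$ be any continuous function on $[a,b]$ with a concave derivative on $(a,b)$.*

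*(a) If $G'(r)=0$ for some $r\in(a,b)$, then on all of $[a,b]$,*
$$G(x)\ge\pi(x):=G(r)-\kappa(x-r)^2,\qquad\text{where }\kappa=\frac{G(r)-G(b)}{(b-r)^2}.$$

*(b) If $G(a)\le\alpha$ and $\int_s^b(G-\alpha)\,dx\le0$ for all $s\in[a,b]$, then $\max G\le\frac43\alpha-\frac13G(b)$.*

The second lemma produces samples with a prescribed estimator.

**Lemma 2.** *Let $h$ be a probability density of the form (1) whose distribution function $H$ is rational at each $t_j$. Let $[a,b]$ be a knot interval with $b<t_m$. Let $Q$ be a continuous distribution function which equals $H$ outside $(a,b)$ and satisfies*
$$\int_a^r\frac{Q-H}{v^2}\,dx\le0\quad\text{for }r\in[a,b],\quad\text{with equality for }r=b .$$
*Then for infinitely many $n$ there is a sample of size $n$ with $\|\mathbb F-Q\|_\infty\le1/n$ and $\hat f=h$.*

The third lemma replaces the data-dependent weight $1/\hat f_{ml}$ by $1/f$.

**Lemma 3.** *Let $\hat f=\hat f_{ml}$. Suppose that the maximum of $G$ over a knot interval $[a,b]$ is attained at $r$ and exceeds both $G(a)$ and $G(b)$. Then $b<\tau$ and*
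$$G(r)-G(b)\le3\phi(b)\sup_{r\le s\le b}\int_{(s,b]}\frac{d(F-\mathbb F)}{f}.$$

*Proof of Proposition 2.* We have $R'(t-)=\mu[0,t)\le\mu[0,t]=R'(t+)$. As $R$ is maximal at each knot, both derivatives vanish there, and no knot is an observation. Also $R(0)=R'(0+)=0$. Hence $\mu$ restricted to $[a,b]$ annihilates linear functions, and for $x\in[a,b]$,
$$R(x)=\int_{(a,x]}(x-y)\,\mu(dy)=\int_{(x,b]}(y-x)\,\mu(dy). \tag{6}$$
On $[a,b]$ the function $v$ is linear with slope $v'\le0$, and $dD=v\,d\mu$. Therefore
$$D(x)-D(a)=v(x)R'(x+)-v'R(x). \tag{7}$$
Induction gives $D(t_j)=0$ for all $j$. Since $t_m>\max_i X_i$, also $D=0$ on $[t_m,\infty)$.

Integrating (7), we find for $a\le r<b$ that
$$\int_a^rD\,dx=v(r)R(r)-2v'\int_a^rR\,dx,\qquad\int_a^r\frac{D}{v^2}\,dx=\frac{R(r)}{v(r)}. \tag{8}$$
Both expressions are nonpositive. By (6), $R(r)=O((b-r)^2)$ and $R'(r)=O(b-r)$ as $r\uparrow b$. So $D/v^2$ is bounded and $R(r)/v(r)\to0$, even if $v(b)=0$. Thus $\int_a^bD/v^2\,dx=0$, and the last assertion follows. $\square$

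*Proof of Lemma 1.* (a) By concavity, $q(u)=G'(r+u)/u$ is non-increasing in $u\ne0$. Hence
$$\frac{G(x)-G(r)}{(x-r)^2}=\int_0^1\theta\,q(\theta(x-r))\,d\theta$$
is non-increasing in $x\ne r$. Its value at $b$ is $-\kappa$.

(b) Letting $s\uparrow b$ shows $G(b)\le\alpha$. So we may assume that $\max G=G(r)>\alpha$, in which case $a<r<b$ and $\kappa>0$. Since $\pi(a)\le G(a)\le\alpha$, there is $p\in(0,r-a]$ with $G(r)-\alpha=\kappa p^2$. With $\ell=b-r$,
$$0\ge\int_{r-p}^b(\pi-\alpha)\,dx=\frac\kappa3(p+\ell)^2(2p-\ell).$$
Thus $\ell\ge2p$, so $G(r)-G(b)=\kappa\ell^2\ge4(G(r)-\alpha)$. This is the claim. $\square$

*Proof of Lemma 2.* Define $\mu_Q$ and $R_Q$ as in Proposition 1, with $Q$ in place of $\mathbb F$. The measure $\mu_Q$ vanishes on $[0,a]\cup[b,t_m]$ and is nonpositive beyond $t_m$. Identities (7) and (8) hold on $[a,b]$ for $Q-H$ and $R_Q$. They give $R_Q\le0$ on $[a,b]$ and $R_Q(b)=R_Q'(b)=0$. Hence $R_Q\le0$ everywhere, with equality at the knots.

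Choose $n$ such that all $nH(t_j)$ are integers. Split $[0,t_m]$ into $n$ intervals $I$ of $Q$-mass $1/n$, with every knot among their endpoints. In each $I$ place one observation $X_I$ at the barycenter of the finite measure $dQ/v$ on $I$. This is an interior point of $I$, and $\|\mathbb F-Q\|_\infty\le1/n$.

Since $v$ is linear on $I$, we have $v(X_I)\int_IdQ/v=1/n$. So $d\mathbb F/v$ and $dQ/v$ have the same mass and barycenter on each $I$. Jensen's inequality gives $R\le R_Q$, with equality at the knots, and Proposition 1 applies. $\square$

Below we use repeatedly that, by Fubini's theorem,
$$\int_{(s,b]}u\,d\nu\le u(b)\sup_{s\le t\le b}\nu(t,b] \tag{9}$$
for any finite signed measure $\nu$ and any continuous, non-decreasing $u\ge0$.

*Proof of Lemma 3.* The function $w=f-\hat f=-G'$ is convex on $(a,b]$, vanishes at $r$, and is negative somewhere in $(a,r)$. So it is nonnegative and increasing on $[r,b]$, and $f(b)\ge w(b)>0$. Consequently
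$$u(x)=(x-r)\Big(1+\frac{w(x)}{f(x)}\Big)$$
is nonnegative and increasing on $[r,b]$, with $u(b)\le2(b-r)$.

From $(f+w)\hat f=f^2-w^2\le f^2$ we get $u/f\le(x-r)/\hat f$. By (6) and $R(r)\le0$, this implies $\int_{(r,b]}(u/f)\,d\mathbb F\le\int_r^b(x-r)\,dx$. If $S$ denotes the supremum in the lemma, it follows from (9) that
$$\int_r^b\frac{(x-r)w}{f}\,dx\le\int_{(r,b]}\frac uf\,d(F-\mathbb F)\le2(b-r)S .$$

Both $(x-r)w$ and $1/f$ are non-decreasing, and the mean of $1/f$ over $[r,b]$ is at least $1/\phi(b)$. By Chebyshev's integral inequality and Lemma 1(a), the left side is therefore at least
$$\frac1{\phi(b)}\int_r^b(x-r)w\,dx=\frac1{\phi(b)}\int_r^b(G-G(b))\,dx\ge\frac{2(b-r)}{3\phi(b)}\big(G(r)-G(b)\big).\qquad\square$$

*Proof of Theorem 1.* We have $G=E$ at the points $t_j$ and beyond $t_m$. Fix a knot interval $[a,b]$. For least squares, Proposition 2 gives $\int_s^bG\le\int_s^bE\le A(b-s)$, and Lemma 1(b) yields (2).

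For either estimator, $\int_a^sG\ge\int_a^sE$. Applying Lemma 1(b) to $-G(a+b-x)$ gives
$$\min_{[a,b]}G\ge\tfrac43\inf_{[a,b]}E-\tfrac13E(a), \tag{10}$$
which implies (3).

To prove sharpness, fix $A_0,B_0,\eta>0$. For an integer $N\ge3$ and $y\in[0,1]$ put
$$g(y)=2y-3y^2-\frac{6y(1-y)}{N+1},\qquad d(y)=-y^N-g(y).$$
Then $d(0)=d(1)=\int_0^1d=0$. As $d(y)/y$ is concave and negative near $0$, the function $d$ is first negative and then positive. On $[1,2]$ define
$$G_0(x)=A_0+(A_0+B_0)g(x-1),\qquad D_0(x)=(A_0+B_0)d(x-1).$$
Then
$$-B_0\le G_0+D_0\le A_0,\qquad\int_1^rD_0\,dx\le0=\int_1^2D_0\,dx\quad(1\le r\le2), \tag{11}$$
and $\max G_0\ge G_0(4/3)\ge\frac43A_0+\frac13B_0-\eta$ for large $N$.

This pair will serve for (2). For (3), interchange $A_0$ and $B_0$ in the definitions and pass to $-G_0(3-x)$ and $-D_0(3-x)$. The new pair again satisfies (11), and $\max(-G_0)\ge\frac43B_0+\frac13A_0-\eta$.

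Extend $D_0$ by zero. Extend $G_0$ to a continuously differentiable, piecewise quadratic function with finitely many rational breakpoints, which vanishes at $0$ and on $[3,\infty)$ and takes values in $[-B_0-\eta/2,A_0+\eta/2]$ outside $[1,2]$. Let $h$ be the density proportional to $\sum_j(t_j-x)_+$, where the knots are $1$, $2$, the other positive breakpoints of $G_0$, and a large integer $T$. Set
$$F=H-\delta G_0,\qquad Q=H+\delta D_0\,v^2/v(1)^2 .$$

As $T\to\infty$, $v/v(1)\to1$ uniformly on $[1,2]$. So we can fix $T$ such that $-B_0-\eta/2\le(Q-F)/\delta\le A_0+\eta/2$. For small $\delta>0$, $Q$ is a distribution function. Moreover $F$ has a convex density, because the slope of $h$ jumps upwards at every kink of $G_0'$.

Lemma 2 now provides a sample with
$$\hat F-F=\delta G_0,\qquad A\le\delta(A_0+\eta),\qquad B\le\delta(B_0+\eta).$$
Since $A_0,B_0,\eta$ are arbitrary, the constants in (2) and (3) are optimal. The choice $A_0=B_0$ shows the same for $5/3$. $\square$

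*Proof of Theorem 2.* Write $\sigma=\sqrt{2\epsilon}$ and $L=\log(1/\epsilon)$. We take $\epsilon$ small. All error terms are uniform in the sample and in $F$.

*Upper bound.* Suppose that $\|E\|_\infty\le\epsilon$. We may assume $M:=\|G\|_\infty\ge\sigma/(2L)$, so that $\epsilon=o(M)$. By (3) and Proposition 2, $M=G(r)$ for an interior point $r$ of a knot interval $[a,b]$. The estimator is scale equivariant, so we may also assume
$$\hat f(b-y)=2(y+\beta)\quad\text{for }0\le y\le b-a,\qquad\text{with }\beta\ge0 .$$
As $\hat f$ has mass one, $b-a\le1$.

Put $\ell=b-r$. In Lemma 1(a) we have $\kappa\ell^2=(1+o(1))M$, and $\pi(a)\le G(a)\le\epsilon$ gives $\kappa(r-a)^2\ge M-\epsilon$. Hence $r-a\ge(1-o(1))\ell$, so that
$$\ell\le\tfrac12+o(1). \tag{12}$$
For $0\le y\le\ell$, the monotonicity of $\mathbb F$ and Lemma 1(a) give, respectively,
$$D(b-y)\le(y+\beta)^2,\qquad D(b-y)\le\sigma^2-\kappa y(2\ell-y). \tag{13}$$
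Let $I_+$ and $I_-$ be the integrals over $[0,\ell]$ of the positive and negative parts of $D(b-y)/(y+\beta)^2$. By Proposition 2 and (13),
$$I_-\le I_+\le\int_0^\infty\min(1,\sigma^2/y^2)\,dy=2\sigma. \tag{14}$$

Next we bound $\beta$. By (13), $D(b-y)\le-M/2$ for $y\in[\ell/2,\ell]$. Thus, if $\beta>0$,
$$\frac{M\ell}{4(\ell+\beta)^2}\le I_-\le I_+\le\frac{\sigma^2\ell}{\beta(\ell+\beta)} .$$
It follows that $\beta/(\ell+\beta)\le8\sigma L$, and so $\beta\le16\sigma L\ell$.

For $\sigma L^2\ell\le y\le\ell/L$ we therefore have $\beta=o(y)$, $y=o(\ell)$ and $\sigma^2=o(My/\ell)$. Using (13) on this range, we obtain
$$I_-\ge(1-o(1))\frac{2M}{\ell}\log\frac1{\sigma L^3}=(1-o(1))\frac{ML}{\ell}.$$
Together with (12) and (14), this gives $M\le(1+o(1))\sigma/L$.

*Lower bound.* Let $\Delta_t(x)=1-(1-x/t)_+^2$ be the triangular distribution function on $[0,t]$. Take a rational $p\in(\epsilon-\epsilon^2,\epsilon)$, an integer $T\ge2$, and $\eta=c\sigma/L$ with $c\in[1,3]$. Then $\eta^2=o(p)$ and $p=o(\eta)$. Define
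$$F=\Delta_{1+\eta},\qquad H=(1-p)\Delta_1+p\Delta_T,\qquad
Q=\begin{cases}\min\{(1+p)F,\,H(1)\}&\text{on }[0,1],\\ H&\text{on }[1,\infty).\end{cases}$$
Since $F(1)\ge1-\eta^2$, we have $(1+p)F(1)>1$. So $Q$ is a continuous distribution function, and $\|Q-F\|_\infty\le p$.

On $(0,1)$, $Q-H$ has the sign of $(1+p)F-H$. This is a polynomial of degree at most two which vanishes at $0$ and is positive at $1$. Thus $Q-H$ is either positive throughout, or first negative and then positive. Lemma 2 therefore applies to $h=H'$ and $[a,b]=[0,1]$ as soon as
$$J_T(c):=\int_0^1\frac{Q-H}{h^2}\,dx=0 .$$

For fixed $\epsilon$ and $c$ the integrand is bounded uniformly in $T$. Indeed, $h(x)\ge2(1-p)(1-x)$, and near $1$, where $(1+p)F\ge1$, we have $0\le Q-H=H(1)-H\le h^2/(4(1-p))$. Substituting $y=1-x$, we get
$$\lim_{T\to\infty}4(1-p)^2J_T(c)=\int_0^1\frac{d(y)}{y^2}\,dy,$$
where now
$$d(y)=\min\Big\{(1-p)y^2,\ 2p+(1-p)y^2-(1+p)\frac{(y+\eta)^2}{(1+\eta)^2}\Big\}.$$

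The second entry equals $\sigma^2-2\eta y+O(\eta^2+\eta y^2)$. Hence $d(y)=(1+o(1))y^2$ on $[0,\sigma]$, while $d(y)=\sigma^2-2\eta y+O(\eta^2+\eta y^2)$ on $[\sigma,1]$. The last integral is thus
$$2\sigma-2\eta\log(1/\sigma)+o(\sigma)=(2-c+o(1))\sigma .$$

Fix $c_0\in(1,2)$. For small $\epsilon$ and then large $T$, we have $J_T(c_0)>0>J_T(3)$. By continuity, $J_T(c)=0$ for some $c\in(c_0,3)$. Lemma 2 yields a sample with $\|\mathbb F-F\|_\infty\le p+1/n\le\epsilon$ and $\hat F_{ml}=H$. Finally,
$$(H-F)(1/2)=\eta/2+O(p)\ge(c_0/2-o(1))\,\sigma/L ,$$
and we let $c_0\uparrow2$. $\square$

*Proof of Theorem 3.* Put $\Lambda(x)=\int_0^xdy/f(y)$ and $g=f\circ\Lambda^{-1}$ on $(0,\Lambda(\tau))$. Then $\int_0^{\Lambda(x)}g=x$ and $\int g^2=\int f=1$. Hardy's inequality gives
$$\int\psi^2dF=\int_0^{\Lambda(\tau)}\Big(\frac1z\int_0^zg\Big)^2dz\le4 .$$

We have $\phi(b)/f=(\phi(b)/\phi)\,\psi$, where the first factor is non-decreasing and equals one at $b$. By (9), the bound in Lemma 3 is at most $3W$. Since $G=E$ at the points $t_j$ and beyond $t_m$, this proves (4).

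To bound $W$, extend the sample to an infinite independent sequence, and let $N$ be an independent Poisson variable with mean $n$. For $0\le t\le\tau$ put
$$Z(t)=n\int_0^t\psi\,dF-\sum_{i\le N}\psi(X_i)1\{X_i\le t\},\qquad Y(t)=\sup_{s\le t}\big(Z(t)-Z(s)\big).$$
The event $\{N\le n\}$ has probability at least $1/2$, and on it $nW\le\sup Y$. Hence $\mathbb P(W>x)\le2\,\mathbb P(\sup Y>nx)$.

The process $Z$ is centered with independent increments, and $Y(t')\ge Y(t)+Z(t')-Z(t)$ for $t'\ge t$. So $Y$ is a submartingale, and for $\lambda>0$,
$$\mathbb P(\sup Y>nx)\le e^{-\lambda nx}\,\mathbb Ee^{\lambda Y(\tau)} .$$
Further, $Z(\tau)-Z(s)$ is a martingale as $s$ decreases. Apply Doob's $L^p$ inequality to $\exp(\lambda(Z(\tau)-Z(s))/p)$ and let $p\to\infty$. This gives
$$\mathbb Ee^{\lambda Y(\tau)}\le e\,\mathbb Ee^{\lambda Z(\tau)}=e\,\exp\Big(n\int(e^{-\lambda\psi}-1+\lambda\psi)\,dF\Big)\le e^{1+2n\lambda^2}.$$
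Taking $\lambda=x/4$, we find $\mathbb P(W>x)\le2e\exp(-nx^2/8)$.

By (3) and (4), $\|G\|_\infty>x$ forces $\|E\|_\infty>x/13$ or $W>4x/13$. Massart's [11] inequality states that $\mathbb P(\|E\|_\infty>y)\le2e^{-2ny^2}$. The total probability is thus at most $(2+2e)\exp(-2nx^2/169)$, which implies (5). $\square$

Let $\Omega(\ell)$ be the largest oscillation of $E$ over an interval of length $\ell$. Suppose that $f$ is bounded and $\ell_n=\lambda(n^{-1}\log n)^\alpha$ with $\lambda>0$ and $0<\alpha<1$. By Stute's [14] theorem on the oscillation modulus, almost surely for all large $n$,
$$\Omega(\ell_n)\le2\big(\|f\|_\infty\,\ell_n\,n^{-1}\log n\big)^{1/2}. \tag{15}$$

*Proof of Corollary 1.* Decreasing $\tau_1$ slightly, we may assume $f(\tau_1)>0$. If $\hat f_{ml}$ is linear on an interval $I\subset[0,\tau_1]$ of length $\ell$, then the third difference of $G$ across $I$ with step $\ell/3$ is at most $-2c(\ell/3)^3$. Hence
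$$\operatorname{osc}_IG\ge c\ell^3/54. \tag{16}$$
By (5) and the Borel–Cantelli lemma, $\|G\|_\infty\to0$ almost surely. So by (16), $[0,\tau_0]$ is eventually covered by knot intervals contained in $[0,\tau_1]$.

Let $I$ be such an interval, of length $\ell$. By (10), Lemma 3 and (9),
$$\inf_IE-\tfrac13\Omega(\ell)\le G\le\sup_IE+\frac{3\|f\|_\infty}{f(\tau_1)}\,\Omega(\ell)\qquad\text{on }I .$$
Thus both $\operatorname{osc}_IG$ and $\sup_I|D|$ are $O(\Omega(\ell))$. With $\ell_n=(n^{-1}\log n)^{1/5}$, (15) gives $\Omega(\ell)=O(\lceil\ell/\ell_n\rceil\ell_n^3)$. Now (16) forces $\ell=O(\ell_n)$, and so $\sup_I|D|=O(\ell_n^3)$, uniformly in $I$. $\square$

## 3. k-monotone densities

Fix an integer $k\ge2$ and put $e_t(x)=(t-x)_+^{k-1}$. The $k$-monotone functions vanishing at infinity are the mixtures $\int e_t\,\nu(dt)$, where $\nu$ is a positive measure on $(0,\infty)$. Let $\hat f_k$ minimize $\int h^2dx-2\int h\,d\mathbb F$ among the square integrable ones, and let $\hat F_k(x)=\int_0^x\hat f_k$. Balabdaoui and Wellner [3] showed that $\hat f_k$ exists, is unique, and is a finite positive combination of functions $e_t$.

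**Theorem 4.** *There is a constant $C_k$, depending only on $k$, such that*
$$\|\hat F_k-F\|_\infty\le C_k\|\mathbb F-F\|_\infty$$
*whenever $F(x)=\int_0^xf$ with $f$ integrable and $k$-monotone. Moreover, if a second sample has empirical distribution function $\mathbb F^*$ and estimator $\hat F_k^*$, then*
$$\|\hat F_k-\hat F_k^*\|_\infty\le C_k\|\mathbb F-\mathbb F^*\|_\infty .$$

In particular, $\hat F_k$ is $\sqrt n$-consistent, uniformly over all $k$-monotone densities. Under a global curvature condition we also obtain, for least squares, the rate conjectured in [2].

**Corollary 2.** *Let the observations be independent with a bounded density $f=\int_{(0,\tau]}e_t\,\nu(dt)$, where $\tau<\infty$ and $\nu(dt)\ge c\,dt$ on $(0,\tau)$ for some $c>0$. Then, almost surely,*
$$\|\hat F_k-\mathbb F\|_\infty=O\big((n^{-1}\log n)^{(k+1)/(2k+1)}\big).$$

For a finite set $U\subset(0,\infty)$, let $\mathcal S_U$ be the span of the linearly independent functions $e_t$, $t\in U$. For a finite signed measure $\mu$, define $P_U\mu\in\mathcal S_U$ by
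$$\int s\,P_U\mu\,dx=\int s\,d\mu\qquad\text{for all }s\in\mathcal S_U .$$
We identify a function $g$ with the measure $g\,dx$. On functions, $P_U$ is then the orthogonal projection.

**Lemma 4.** *For all $U$ and $x>0$, the total variation of $P_U1_{[0,x]}$ on $[0,\infty)$ is at most a constant $C_k$.*

This linear statement is closely related to Volkov's [15] result on the middle derivatives of interpolating splines. We derive it from Shadrin's [13] solution of de Boor's conjecture, in the following form.

Let $N_i$ be the B-splines of order $k$ for arbitrary knots $(\xi_i)$ on a compact interval, with $k$-fold end knots. They are nonnegative, sum to one, and have supports $[\xi_i,\xi_{i+k}]$. Put $M_i=N_i/\int N_i$ and $\Gamma_{ij}=\int M_iN_j$. Then
$$|(\Gamma^{-1})_{ij}|\le K\gamma^{|i-j|}, \tag{17}$$
where $K<\infty$ and $\gamma\in(0,1)$ depend only on $k$. This combines [13] with a theorem of Demko [5]; see Passenbrunner and Shadrin [12, Section 5].

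*Proof of Lemma 4.* Assume $U\neq\emptyset$, and let $t^*=\max U$ and $T>\max(x,t^*)$. Let $u_T=\sum_jc_jN_j$ be the orthogonal projection of $1_{[0,x]}$ onto the splines of order $k$ on $[0,T]$ with simple interior knots $U$. Then $\Gamma c=\beta$, where $\beta_i=\int_0^xM_i$.

Choose $l$ with $\xi_l\le x<\xi_{l+1}$, and put $z_j=1\{j\le l\}$. The matrix $\Gamma$ is stochastic, and $\Gamma_{ij}=0$ for $|i-j|\ge k$. So the entries of $\beta-\Gamma z$ lie in $[-1,1]$ and vanish for $|i-l|\ge k$. The variation of a spline is at most that of its B-spline coefficients. Since $c-z=\Gamma^{-1}(\beta-\Gamma z)$, (17) gives
$$\operatorname{TV}(u_T)\le1+2\sum_j|c_j-z_j|\le1+2(2k-1)K\frac{1+\gamma}{1-\gamma}=:C_k .$$

Write $u_T=s_T+p_T$, with $s_T\in\mathcal S_U$ and $p_T$ a polynomial of degree less than $k$. Then $\int_{t^*}^Tp_T^2\le\int_0^Tu_T^2\le x$. Thus the coefficients of $p_T$ stay bounded as $T\to\infty$, and every limit point is square integrable on $[t^*,\infty)$. This shows that $p_T\to0$.

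The normal equations give $s_T=P_U(1_{[0,x]}-p_T1_{[0,t^*]})$. Hence $u_T\to P_U1_{[0,x]}$ pointwise, and the bound on the variation passes to the limit. $\square$

*Proof of Theorem 4.* Let $\mu$ be a finite signed measure on $(0,\infty)$ and $u=P_U1_{[0,x]}$. By Lemma 4,
$$\Big|\int_0^xP_U\mu\,dy\Big|=\Big|\int u\,d\mu\Big|=\Big|\int_0^\infty\mu(0,y]\,u'(y)\,dy\Big|\le C_k\sup_y|\mu(0,y]|. \tag{18}$$

Up to a constant factor, $F$ is a scale mixture of Beta$(1,k)$ distribution functions. Weak approximation of the mixing distribution by finitely supported ones approximates $F$ pointwise, and hence uniformly. We may therefore assume that $f$ is a finite positive combination of functions $e_t$.

Let $V$ be a finite set containing the knots of $f$ and $\hat f_k$, and let $\mathcal C$ be the closed convex cone generated by $\{e_t:t\in V\}$. For $\theta\in[0,1]$ put
$$\mu_\theta=(1-\theta)\,dF+\theta\,d\mathbb F,\qquad h_\theta=\operatorname*{argmin}_{h\in\mathcal C}\Big(\int h^2dx-2\int h\,d\mu_\theta\Big).$$
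Then $h_0=f$ and $h_1=\hat f_k$. As $h_\theta$ is the metric projection of $P_V\mu_\theta$ onto $\mathcal C$, it is continuous in $\theta$. If $U\subset V$ indexes the positive coefficients of $h_\theta$, the first order conditions give $h_\theta=P_U\mu_\theta$.

There are finitely many affine maps $\theta\mapsto P_U\mu_\theta$ with $U\subset V$, and two distinct ones agree in at most one point. By continuity, $h_\theta$ follows a single one of them between consecutive crossing points. Summing the increments, we obtain
$$\hat f_k-f=\sum_j\lambda_j\,P_{U_j}(d\mathbb F-dF),\qquad\lambda_j\ge0,\quad\sum_j\lambda_j=1 .$$
Now (18) gives the first inequality. For the second, use the same argument with $\mathbb F^*$ and $\hat f_k^*$ in place of $F$ and $f$. $\square$

*Proof of Corollary 2.* Let $\ell=\lambda(n^{-1}\log n)^{1/(2k+1)}$. Fix a smooth probability density $\rho$ supported in $[-1,1]$, and let $S$ be the convolution of $E\,1_{[\ell,\tau-\ell]}$ with $\ell^{-1}\rho(\cdot/\ell)$. Then $S$ is smooth and supported in $[0,\tau]$. Since $E(0)=E(\tau)=0$ and $\int\rho^{(k+1)}=0$,
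$$\|S-E\|_\infty\le3\Omega(\ell),\qquad\|S^{(k+1)}\|_\infty\le2\|\rho^{(k+1)}\|_1\,\Omega(\ell)\,\ell^{-k-1}.$$

By (15), eventually $\Omega(\ell)\le2\|f\|_\infty^{1/2}\lambda^{-k-1/2}\ell^{k+1}$. For a sufficiently large fixed $\lambda$, it follows that eventually $\|S^{(k+1)}\|_\infty\le c$. Taylor's formula
$$S'=\frac{(-1)^k}{(k-1)!}\int_0^\tau e_t\,S^{(k+1)}(t)\,dt$$
then shows that $f+S'$ is $k$-monotone. Theorem 4, applied to $F+S$, gives
$$\|\hat F_k-\mathbb F\|_\infty\le(1+C_k)\|E-S\|_\infty=O(\ell^{k+1}).\qquad\square$$

For $k\ge3$ we have not determined the best constant in Theorem 4, and our arguments do not cover the maximum likelihood estimator.
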